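\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\formel}[1]{[\![#1]\!]}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{A short proof of the semiclassical Birkhoff-Gustavson normal form
  in near resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The $\varepsilon$-Birkhoff-Gustavson theorem of Bourebai, Ghomari and
  V\~u Ng\d{o}c is derived from the bijectivity of one map, which does
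  not depend on the perturbation. The additional properties of the normal
  form follow by restricting this map to subalgebras. Two clauses of the
  original statement are false as written; we give counterexamples and
  prove corrected versions. The application to Schr\"odinger operators
  needs no smooth diagonalization, and we recover the formulas for the
  near Fermi resonance.
\end{abstract}

\section{Introduction and motivation}

This note concerns the formal normal form, at the bottom of a potential
well, of the semiclassical operator
\begin{equation}\label{equ:P}
  \hat P_\varepsilon=-\frac{\h^2}{2}\Delta+V_\varepsilon(q),
  \qquad q\in\RM^n .
\end{equation}
The real potential is smooth in $(\varepsilon,q)$, and $V_0$ has a
non-degenerate minimum at the origin. In suitable coordinates, the
quadratic approximation of $\hat P_0$ has the symbol
\begin{equation}\label{equ:H}
  H=\sum_{j=1}^n\omega_jI_j,\qquad I_j=\tfrac12(x_j^2+\xi_j^2),
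  \qquad \omega_j>0 .
\end{equation}
The problem is to conjugate a perturbation $H+L$ to a series $H+K$ which
commutes with $H$.

When the $\omega_j$ are rationally independent, Birkhoff~\cite{birkhoff}
obtained for $K$ a series in the actions $I_j$. In the presence of
resonances further terms survive, as described by
Gustavson~\cite{gustavson}. For the semiclassical theory of these two
cases, see Sj\"ostrand~\cite{sjostrand} and Charles and V\~u
Ng\d{o}c~\cite{CV}. Molecular frequencies are often only close to a
resonance, and Joyeux~\cite{joyeux} found that it still pays to keep the
resonant terms. To account for this, Bourebai, Ghomari and V\~u Ng\d{o}c
treat the detuning $\varepsilon$ as a formal variable of degree one.
Their main result~\cite[Theorem 3.3]{BGV} gives the normal form together
with five properties: uniqueness, reality, and the preservation of three
orders of vanishing.

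Their proof follows~\cite[Theorem 2.1]{CV}. It constructs approximate
normal forms, compares the exponentials of two successive generators, and
passes to the limit. Each further property has to be followed through
this construction. We run the conjugation backwards instead, and consider
\[
  \Phi(A,K)=e^{-\frac{i}{\h}\operatorname{ad}_A}(H+K)-H .
\]
The perturbation $L$ does not appear here, and one line of expansion shows
that $\Phi$ is a triangular bijection (Lemma~\ref{lemm:Phi}). Existence
is its surjectivity and uniqueness is its injectivity. The other four
properties are the same lemma applied to four smaller Lie algebras.

The triangular structure of the normalization equations is classical, and
we claim no new mechanism for bare existence. It is written out for the
forward equation by Treschev~\cite[Section 4]{treschev} and, in the
quantum case, by Wang~\cite[Section 2.3]{wang}. Together with~\cite{CV},
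these are the closest arguments that we know. Paul and Sauzin~\cite{PS}
treat general complete filtered Lie algebras by mould calculus, and they
describe the gauge freedom which appears in
Proposition~\ref{prop:all}. The idea of inverting the conjugation map is
borrowed from KAM theory, where it is used by F\'ejoz~\cite{fejoz} after
Herman, and from the theory of transversal slices~\cite[Lemma 2.1]{GG}.
Our simplification lies in getting the whole theorem from one statement
about $\Phi$, and in removing the preparatory theorem of~\cite{BGV}.

The note is organized as follows.

In Section~\ref{sec:prep} we write $\hat P_\varepsilon$ as a perturbation
of $H$ by diagonalizing one constant matrix. This avoids the
diagonalization of smooth families modulo $O(\varepsilon^\infty)$
in~\cite[Theorem 2.1]{BGV}, with its spectral projectors, its two nested
iterations and its use of Borel's lemma.

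In Section~\ref{sec:BGNF} we prove the normal form theorem
(Theorem~\ref{theo:BGNF}). Its statement differs from that of~\cite{BGV}
in two places: uniqueness requires a normalization of the generator, and
the last property requires $N\neq1$. Remark~\ref{rema:false} shows that
both changes are necessary. We then compute the first term in the near
Fermi resonance (Theorem~\ref{theo:fermi}).

In Section~\ref{sec:matrix} we obtain the matrices of this term on the
eigenspaces of the oscillator (Theorem~\ref{theo:matrix}).

\section{Preparation: constant diagonalization}
\label{sec:prep}

By the implicit function theorem, $V_\varepsilon$ has a critical point
$q_\varepsilon$, smooth in $\varepsilon$, with $q_0=0$. Let
$e_1,\dots,e_n$ be an orthonormal eigenbasis of $V_0''(0)$, with
eigenvalues $\omega_1^2,\dots,\omega_n^2$. Put
\[
  Tx=\sum_{j=1}^n\frac{x_j}{\sqrt{\omega_j}}\,e_j,\qquad
  Q=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
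  V_\varepsilon''(q_\varepsilon).
\]

\begin{prop}\label{prop:prep}
  The unitary map
  $(U_\varepsilon f)(x)=(\omega_1\cdots\omega_n)^{-1/4}f(q_\varepsilon+Tx)$
  conjugates $\hat P_\varepsilon$ to the operator with Weyl symbol
  $V_\varepsilon(q_\varepsilon)+H+L$, where $L=L(x,\varepsilon)$ is real
  and smooth. The Taylor series of $L$ has no term of order $0$ or $1$ in
  $x$. Its terms of total order at most $3$ in $(x,\varepsilon)$ are
  \begin{equation}\label{equ:L3}
    L_3=\frac{\varepsilon}{2}\,Q(Tx,Tx)+\frac16\,V_0'''(0)(Tx,Tx,Tx).
  \end{equation}
\end{prop}

\begin{proof}
  The substitution turns $\Delta$ into $\sum\omega_j\partial_{x_j}^2$, so
  \[
    L=V_\varepsilon(q_\varepsilon+Tx)-V_\varepsilon(q_\varepsilon)
    -\tfrac12V_0''(0)(Tx,Tx).
  \]
  Apply Taylor's formula, using $V_\varepsilon'(q_\varepsilon)=0$.
\end{proof}

There is no need to make $Q$ diagonal. Once $\varepsilon$ is given degree
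one, the whole variation of the Hessian is of degree at least three, and
can be left to the normal form.

\section{Birkhoff-Gustavson normal form in near resonance}
\label{sec:BGNF}

\subsection{The normal form theorem}

Let $\cE=\CM\formel{x,\xi,\varepsilon,\h}$, where the monomial
$x^\alpha\xi^\beta\varepsilon^m\h^\ell$ has degree
$|\alpha|+|\beta|+m+2\ell$. We write $\cD_d$ for the finite dimensional
space of homogeneous elements of degree $d$, $f_d$ for the component of
$f$ in $\cD_d$, and $\cO_N=\prod_{d\geq N}\cD_d$. The space
$\cO_N(x,\xi,\h)$ consists of the series whose monomials all satisfy
$|\alpha|+|\beta|+2\ell\geq N$.

We use the rescaled Weyl commutator $\{f,g\}=\frac{i}{\h}[f,g]_W$. This
Lie bracket is given by Moyal's formula
\begin{equation}\label{equ:moyal}
  \{f,g\}=\sum_{k\geq0}\frac{(-\h^2/4)^k}{(2k+1)!}\,
  \square^{2k+1}\bigl(f(x,\xi)g(x',\xi')\bigr)\Big|_{x'=x,\ \xi'=\xi},
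\end{equation}
where
$\square=\sum_j(\partial_{\xi_j}\partial_{x'_j}-\partial_{x_j}\partial_{\xi'_j})$.
The formula has real coefficients and is linear over
$\CM\formel{\varepsilon,\h}$. Its $k$-th term removes $4k+2$ of the
variables $x,\xi$ and adds $\h^{2k}$. Hence the bracket of terms of
degrees $p$ and $p'$ has degree $p+p'-2$, and the same holds for the
degree in $(x,\xi,\h)$.

Write $D_A=\{A,\cdot\}=\frac{i}{\h}\operatorname{ad}_A$. For $A\in\cO_3$
this operator raises the degree, so $e^{D_A}$ is defined on $\cE$, with
inverse $e^{-D_A}$. For the oscillator~\eqref{equ:H} we abbreviate
\[
  D=D_H=\sum_j\omega_j(\xi_j\partial_{x_j}-x_j\partial_{\xi_j}),
  \qquad \cN=\cO_3\cap\ker D .
\]
With $z_j=x_j+i\xi_j$ we have $Dz_j=-i\omega_jz_j$ and
$D\bar z_j=i\omega_j\bar z_j$, and therefore
\begin{equation}\label{equ:diag}
  D(z^\alpha\bar z^\beta\varepsilon^m\h^\ell)
  =i\langle\beta-\alpha,\omega\rangle\,
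  z^\alpha\bar z^\beta\varepsilon^m\h^\ell .
\end{equation}
Thus $\ker D\cap\operatorname{Im}D=\{0\}$ and $\cO_3=\cN\oplus D\cO_3$.

\begin{theo}\label{theo:BGNF}
  For every $L\in\cO_3$ there are $A,K\in\cO_3$ such that
  \begin{equation}\label{equ:BGNF}
    e^{\frac{i}{\h}\operatorname{ad}_A}(H+L)=H+K,\qquad [H,K]_W=0 .
  \end{equation}
  \begin{enumerate}
  \item For each $C\in\cN$, exactly one solution $(A,K)$ satisfies
    $A\in C+D\cO_3$.
  \end{enumerate}
  The solution with $C=0$ has the following properties.
  \begin{enumerate}
    \setcounter{enumi}{1}
  \item If $L$ has real coefficients, so do $A$ and $K$.
  \item If $L\in\varepsilon^m\cE$, then $A,K\in\varepsilon^m\cE$.
  \item If $L\in\h^\ell\cE$, then $A,K\in\h^\ell\cE$.
  \item If $L\in\cO_N(x,\xi,\h)$ and $N\neq1$, then
    $A,K\in\cO_N(x,\xi,\h)$.
  \end{enumerate}
\end{theo}

By a \emph{stable algebra} we mean a product $\fg=\prod_{d\geq3}\fg_d$ of
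real vector subspaces $\fg_d\subset\cD_d$ such that
$\{\fg,\fg\}\subset\fg$ and $D\fg\subset\fg$.

\begin{lemm}\label{lemm:Phi}
  Let $\fg$ be a stable algebra, $\fn=\fg\cap\ker D$ and $C\in\fn$. Then
  \[
    \Phi(A,K)=e^{-D_A}(H+K)-H
  \]
  is a bijection from $(C+D\fg)\times\fn$ onto $\fg$.
\end{lemm}

\begin{proof}
  Since $-D_AH=DA$, we have
  \begin{equation}\label{equ:Phi}
    \Phi(A,K)=K+DA+\sum_{k\geq1}(-D_A)^k
    \Bigl(\frac{K}{k!}+\frac{DA}{(k+1)!}\Bigr)\ \in\ \fg .
  \end{equation}
  A bracket of terms of degrees $p,p'\geq3$ has degree greater than both
  $p$ and $p'$. So the degree $d$ part of the sum involves only the $A_j$
  and $K_j$ with $j<d$. In other words $\Phi$ is triangular, with
  diagonal blocks
  \[
    (C_d+D\fg_d)\times\fn_d\longrightarrow\fg_d,\qquad
    (A_d,K_d)\longmapsto K_d+DA_d .
  \]
  As $\fn_d\cap D\fg_d=\{0\}$, counting dimensions shows that
  $\fg_d=\fn_d\oplus D\fg_d$ and that $D$ is invertible on $D\fg_d$.
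  Every diagonal block is therefore bijective, and so is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:BGNF}]
  Equation~\eqref{equ:BGNF} says that $K\in\cN$ and $\Phi(A,K)=L$. The
  lemma for $\fg=\cO_3$ gives existence and property~1. If $L$ lies in a
  smaller stable algebra $\fg$, the lemma gives a solution in
  $D\fg\times\fn$, and by property~1 it is the solution with $C=0$.
  Properties 2 to 5 are the cases where $\fg$ is the intersection of
  $\cO_3$ with
  \[
    \RM\formel{x,\xi,\varepsilon,\h},\qquad \varepsilon^m\cE,\qquad
    \h^\ell\cE,\qquad \cO_N(x,\xi,\h).
  \]
  These are stable by~\eqref{equ:moyal}; for the last one, use
  $2N-2\geq N$ when $N\geq2$, the case $N=0$ being $\cO_3$ itself.
\end{proof}

\subsection{The other solutions}

In~\cite{BGV} it is asserted that $K$ is unique, that $A$ is unique
modulo $\ker D$, and that property~5 holds for every $N\geq0$. This
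subsection determines in which sense these assertions are true.

We need the Baker-Campbell-Hausdorff theorem~\cite[Chapter II, \S6]{bourbaki},
in the following form. The Hausdorff series
$B*A=B+A+\frac12\{B,A\}+\cdots$ converges on $\cO_3$ and is a group law,
in which the inverse of $A$ is $-A$, and $e^{D_{B*A}}=e^{D_B}e^{D_A}$.

\begin{prop}\label{prop:all}
  Let $(A,K)$ be a solution of~\eqref{equ:BGNF}. The solutions are
  exactly the pairs $(B*A,\,e^{D_B}K)$ with $B\in\cN$.
\end{prop}

\begin{proof}
  For $B\in\cN$, the map $e^{D_B}$ fixes $H$, and it preserves $\cN$ by
  the Jacobi identity. So these pairs are solutions. Conversely, let
  $(A',K')$ be a solution and put $B=A'*(-A)$. Then $(B,K')$
  solves~\eqref{equ:BGNF} with $K$ in place of $L$. So does
  $(C,e^{D_C}K)$, where $C\in\cN$ is defined by $B\in C+D\cO_3$. By
  property~1, $B=C$ and $K'=e^{D_B}K$.
\end{proof}

Thus $A$ is unique modulo $\cN$ for the group law, and $K$ is unique up
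to the action of $\cN$. In particular $K_3$ is always unique.

If the $\omega_j$ are rationally independent, all of $K$ is unique.
Indeed the elements of $\cN$ are then even in $\xi$,
by~\eqref{equ:diag}. The bracket of two of them lies in $\cN$ and is odd
in $\xi$ by~\eqref{equ:moyal}, so it vanishes.

For arbitrary frequencies, no monomial $\varepsilon^mz_j$ or
$\varepsilon^m\bar z_j$ lies in $\ker D$. Hence
\begin{equation}\label{equ:nolinear}
  \cN\subset\CM\formel{\varepsilon}+\cO_2(x,\xi,\h).
\end{equation}
It follows that $D_B$, for $B\in\cN$, preserves $\cO_N(x,\xi,\h)$, as well
as $\varepsilon^m\cE$ and $\h^\ell\cE$. So the conclusions about $K$ in
properties 3 to 5 hold for \emph{every} solution. Moreover,
\eqref{equ:nolinear} shows that when $N=1$ the conclusion about $K$ holds
up to an additive series in $\varepsilon$ alone.

\begin{rema}\label{rema:false}
  Taken literally, the three assertions recalled above fail.

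  (a) Let $n=2$, $\omega_2=2\omega_1$, $L=\varepsilon I_1$ and
  $B=\operatorname{Re}(z_1^2\bar z_2)$. Both $L$ and $B$ lie in $\cN$, so
  $(0,L)$ and $(B,e^{D_B}L)$ are solutions. Their normal forms differ,
  because $\{B,L\}=-2\varepsilon\operatorname{Im}(z_1^2\bar z_2)$.

  (b) Let $L=\varepsilon^2x_1\in\cO_3\cap\cO_1(x,\xi,\h)$ and
  $A=-\varepsilon^2\xi_1/\omega_1$. Then $e^{D_A}$ is the substitution
  $x_1\mapsto x_1-\varepsilon^2/\omega_1$, which gives
  $K=-\varepsilon^4/(2\omega_1)$. This $K$ is central, so by
  Proposition~\ref{prop:all} it is the only normal form of $L$. It does
  not lie in $\cO_1(x,\xi,\h)$.

  (c) In example (b), $A'=(\varepsilon I_1)*A$ is another generator.
  Modulo $\cO_5$ we have
  $A'-A=\varepsilon I_1+\varepsilon^3x_1/(2\omega_1)$, so
  $A'-A\notin\ker D$.
\end{rema}

\subsection{The near Fermi resonance}

We return to the operator~\eqref{equ:P}, with $n=2$ and
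$\omega_2=2\omega_1$. By Proposition~\ref{prop:prep}, the Taylor series of
$L$ is a real element of $\cO_3\cap\cO_2(x,\xi,\h)$. Set
\begin{equation}\label{equ:mu}
  \omega_j'=\frac{Q(e_j,e_j)}{2\omega_j},\qquad
  \mu=\frac{V_0'''(0)(e_1,e_1,e_2)}{8\sqrt2\,\omega_1^{3/2}} .
\end{equation}
The eigenvalues of $V_0''(0)$ are simple, so $\omega_j'$ is the derivative
at $\varepsilon=0$ of the $j$-th frequency of
$V_\varepsilon''(q_\varepsilon)$. The next statement recovers
\cite[Theorems 3.5 and 3.6]{BGV}.

\begin{theo}\label{theo:fermi}
  The normal form $K$ lies in $\cO_2(x,\xi,\h)$, and
  \[
    K_3=\varepsilon(\omega_1'I_1+\omega_2'I_2)
    +\mu\operatorname{Re}(z_1^2\bar z_2).
  \]
\end{theo}

\begin{proof}
  The first claim is property~5. By~\eqref{equ:Phi}, $L_3=K_3+DA_3$, so
  $K_3$ is the part of~\eqref{equ:L3} in $\ker D$. By~\eqref{equ:diag},
  the quadratic and cubic monomials in $z,\bar z$ which lie in $\ker D$
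  are $|z_1|^2$, $|z_2|^2$, $z_1^2\bar z_2$ and $\bar z_1^2z_2$. Writing
  $x_j=(z_j+\bar z_j)/2$, we see that $x_j^2$ contributes $I_j$, that
  $x_1^2x_2$ contributes $\frac14\operatorname{Re}(z_1^2\bar z_2)$, and
  that the other monomials contribute nothing. The coefficients of $x_j^2$
  and $x_1^2x_2$ in $L_3$ are $\varepsilon\omega_j'$ and $4\mu$.
\end{proof}

To express $\mu$ in the original coordinates, write $V_{ij}$ and
$V_{ijk}$ for the partial derivatives of $V_0$ at $0$. The eigenvalues of
the Hessian differ by $3\omega_1^2$, so
$9\omega_1^4=(V_{11}-V_{22})^2+4V_{12}^2$. If $V_{11}=4\omega_1^2$, we may
take $e_1=(0,1)$ and $e_2=(1,0)$. Otherwise we may take
\[
  e_1=\frac{(1,-\tau)}{\sqrt{1+\tau^2}},\qquad
  e_2=\frac{(\tau,1)}{\sqrt{1+\tau^2}},\qquad
  \tau=\frac{V_{12}}{4\omega_1^2-V_{11}}
  =\frac{2V_{12}}{3\omega_1^2-V_{11}+V_{22}},
\]
and~\eqref{equ:mu} expands to
\[
  \mu=\frac{\tau V_{111}+(1-2\tau^2)V_{112}+(\tau^3-2\tau)V_{122}
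    +\tau^2V_{222}}{8\sqrt2\,\omega_1^{3/2}(1+\tau^2)^{3/2}} .
\]
This is the formula of~\cite{BGV}, except that $|V_{12}|$ appears there in
the definition of $\tau$. The sign has to be kept when $V_{12}<0$.

\section{Spectral analysis of the first Fermi term}
\label{sec:matrix}

We conclude with the matrices of~\cite[Theorem 4.2]{BGV}; see
also~\cite{GMV} for the exact resonance. They can be read directly in the
Hermite basis, without the Bargmann transform. Hats denote Weyl
quantization. Let $a_j=(x_j+\h\partial_{x_j})/\sqrt{2\h}$, and let
$h_\alpha$ be the normalized Hermite functions, so that
\[
  a_jh_\alpha=\sqrt{\alpha_j}\,h_{\alpha-1_j},\qquad
  a_j^*h_\alpha=\sqrt{\alpha_j+1}\,h_{\alpha+1_j},
\]
where $(1_1,1_2)$ is the standard basis of $\mathbb{Z}^2$. Since
$\hat I_j=\h(a_j^*a_j+\frac12)$, the eigenspace of $\hat H$ for the
eigenvalue $\h\omega_1(N+\frac32)$ has the orthonormal basis
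$u_\ell=h_{(N-2\ell,\ell)}$, $0\leq\ell\leq\lfloor N/2\rfloor$.

\begin{theo}\label{theo:matrix}
  In this basis $\hat K_3$ is real, symmetric and tridiagonal, with
  \begin{align*}
    \langle\hat K_3u_\ell,u_\ell\rangle
    &=\varepsilon\h\bigl(\omega_1'(N-2\ell+\tfrac12)
      +\omega_2'(\ell+\tfrac12)\bigr),\\
    \langle\hat K_3u_\ell,u_{\ell+1}\rangle
    &=\sqrt2\,\mu\,\h^{3/2}\sqrt{(\ell+1)(N-2\ell)(N-2\ell-1)} .
  \end{align*}
\end{theo}

\begin{proof}
  The linear symbols $z_1$ and $\bar z_2$ Poisson commute, and quantize
  to $\sqrt{2\h}\,a_1$ and $\sqrt{2\h}\,a_2^*$. Hence $z_1^2\bar z_2$
  quantizes to $(2\h)^{3/2}a_1^2a_2^*$, and
  \[
    \hat K_3=\varepsilon(\omega_1'\hat I_1+\omega_2'\hat I_2)
    +\sqrt2\,\mu\,\h^{3/2}\bigl(a_1^2a_2^*+(a_1^2a_2^*)^*\bigr).
  \]
  Finally,
  $a_1^2a_2^*u_\ell=\sqrt{(\ell+1)(N-2\ell)(N-2\ell-1)}\,u_{\ell+1}$.
\end{proof}

The eigenvalues of $\hat H+\hat K_3$ are those of these matrices, shifted
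by $\h\omega_1(N+\frac32)$. Their comparison with the spectrum of
$\hat P_\varepsilon$ is not treated here; it is discussed and tested
numerically in~\cite[Sections 4 and 5]{BGV}.

\end{document}
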